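# Sharp convergence of Langevin-Simulated Annealing algorithms with history-dependent multiplicative noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the annealing equation $dY_t=-\sigma_t\sigma_t^\top\nabla V(Y_t)\,dt+a(t)\sigma_t\,dW_t$ with $a(t)\sim A\log^{-1/2}(t)$, where the matrix $\sigma_t$ is computed from the past of the trajectory, as in the Langevin versions of RMSprop and Adam. The process is not Markovian and, with no correction term in the drift, does not preserve the Gibbs measure. We assume that $\sigma_t$ is bounded, elliptic and a continuous functional of the past with fading memory. For every smooth confining potential, however degenerate, we prove that the algorithm converges to $\operatorname{argmin}(V)$ if $A^2>2H^\star$ and fails if $A^2<2H^\star$, where $H^\star$ is Hajek's critical depth. The probability of an error larger than $\delta$ is at most $t^{-2\delta/A^2+o(1)}$, and this exponent is exact for $\delta<A^2/2$. Neither the threshold nor the exponent depends on the preconditioner. We deduce the global convergence of Langevin Adam and Langevin RMSprop with stochastic gradients. Continuity is essential: a piecewise constant preconditioner can beat Hajek's threshold, and it can also lead to a non-global minimum for every large $A$.

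***MSC Classification–*** 62L20, 60F10, 65C30, 90C26

## 1 Introduction

Langevin-simulated annealing looks for the global minimum of a potential $V:\mathbb R^d\to\mathbb R$ by running a gradient descent with a slowly vanishing noise:
$$dX_t=-\nabla V(X_t)\,dt+a(t)\,dW_t,\qquad a(t)=A\log^{-1/2}(t).$$
Convergence for large $A$ is proved in [CHS]. The threshold is $A^2=2H^\star$, where $H^\star$ is the depth of the deepest non-global well. Hajek [H] found this constant for finite spaces, and critical constants for diffusions were obtained in [HKS, HS, M]. See [FT] for weak growth conditions, [GM, TZ] for discrete schemes, and [WZ] for degenerate minima and exact tail exponents. These works concern Markov processes. For diffusions they rely on the Gibbs measure $\propto e^{-2V/a^2}$ or on the theory of Freidlin and Wentzell [FW].

In Machine Learning, the gradient and the noise are multiplied by a preconditioner. Bras and Pagès [BP1, BP2] proved convergence for large enough $A$ when the preconditioner is a smooth function of the current position and the drift contains a correction which restores the Gibbs measure. The algorithms used in practice, such as L-RMSprop and L-Adam [LCCC, BP3], are not of this form. Their preconditioner is built from an average of past squared gradients, and the correction is left out. The stationary law is then biased [RN]. Suzuki [S] treats a variant at fixed temperature, with a scalar adaptive rate and additive noise. Exit times for self-interacting diffusions, where the memory acts on the drift, are studied in [AKT]. To our knowledge, two basic questions remained open. Do the adaptive algorithms find the global minimum? Does adaptivity allow a faster cooling?

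We answer both questions for preconditioners which depend continuously on the past, with fading memory in the sense of [BC]. Such algorithms find the global minimum, with the same threshold and the same exponent as with additive noise. Any gain from preconditioning is therefore confined to the factors $t^{o(1)}$. We need no convexity, no correction term and no differentiability of the preconditioner, and $V$ may have infinitely many critical values. We also show that the threshold and the convergence itself can be lost when the preconditioner is discontinuous.

The proof uses neither an invariant measure nor the Markov property. It has three steps.

1. We construct optimal uphill paths. Reversing a descent path does not work, because reversal changes the past and hence the preconditioner. We obtain these paths as fixed points on the time interval $(-\infty,0]$.
2. We compare the numbers of passages in the two directions across a partition of the critical set. Balancing exponential orders across cuts is an idea of Connors and Kumar [CK] for finite Markov chains. Here it is combined with a mountain pass lemma and a Sard-type property, and it takes the place of reversibility.
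3. An induction over the depths of the wells turns bounds on occupation times into bounds at a fixed time.

We do not treat the critical case $A^2=2H^\star$. We also do not describe how the mass is shared between several global minima, which [BP1] does for the corrected equation.

Section 2 states the results and Section 3 discusses their scope. Sections 4, 5 and 6 carry out the three steps. Section 7 deals with the concrete algorithms and Section 8 with the discontinuous example.

**Notations.** We write $\mathbf B(x,r)$ for the closed ball, $F^\rho=\{x:\operatorname{dist}(x,F)\le\rho\}$ and $V^\star=\min V$. The past of a path $\phi$ at time $s$ is $\phi_{s+\cdot}=(\phi_{s+r})_{r\le0}$. The space $\mathcal C(\mathbb R_-,\mathbb R^d)$ carries the topology of locally uniform convergence. Squares and square roots of vectors are taken coordinatewise. The constant $C$ may vary from one occurrence to the next.

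## 2 Assumptions and main results

### 2.1 Assumptions

We assume that
$$V\text{ is }\mathcal C^2\text{ and coercive, and }K:=\{\nabla V=0\}\text{ is compact.}\tag{$\mathcal H_{V1}$}$$
Let $d_V(x,y)$ be the infimum of $\int|\nabla V(\phi)||\dot\phi|$ over Lipschitz paths from $x$ to $y$. We assume that
$$K\text{ has finite covers whose }d_V\text{-diameters have an arbitrarily small sum.}\tag{$\mathcal H_{V2}$}$$
This holds automatically if $V$ is smooth (Proposition 3.1).

The communication height $h(x,y)$ is the infimum of $\max V\circ\phi$ over paths from $x$ to $y$. It is also the least $c$ such that $x$ and $y$ lie in one connected component of $\{V\le c\}$. It is continuous, and $h(x,z)\le\max(h(x,y),h(y,z))$. The depth of a point and the critical depth are
$$D(x)=\inf\{h(x,y):V(y)<V(x)\}-V(x),\qquad H^\star=\sup\{D(x):x\notin\operatorname{argmin}(V)\},$$
with $D=\infty$ on $\operatorname{argmin}(V)$.

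Let $W$ be a $d$-dimensional $(\mathcal F_t)$-Brownian motion. We consider an Itô process
$$dY_t=-P_t\nabla V(Y_t)\,dt+\Xi_t\,dt+a(t)\sigma_t\,dW_t,\qquad P_t=\sigma_t\sigma_t^\top,\tag{2.1}$$
with $Y_t=x_0$ for $t\le0$. The function $a$ is deterministic, positive and bounded, and $a^2(t)\log t\to A^2\in(0,\infty)$. The term $\Xi$ collects corrections, gradient noise and discretization errors.

Fix $0<\underline\sigma_0\le\bar\sigma_0$ and let $\mathcal S$ be the set of symmetric matrices with spectrum in $[\underline\sigma_0^2,\bar\sigma_0^2]$. We assume that
$$P_t\in\mathcal S,\text{ and a continuous map }\Pi:\mathcal C(\mathbb R_-,\mathbb R^d)\to\mathcal S\text{ is given.}\tag{$\mathcal H_\sigma$}$$
The map $\Pi$ is the preconditioning rule. Its continuity means in particular that the remote past has little influence. The process only has to follow the rule on average. Setting
$$\Delta_t=\sup_{s\le1}\Big|\int_t^{t+s}\Xi_r\,dr\Big|+\int_t^{t+1}\|P_s-\Pi(Y_{s+\cdot})\|\,ds,$$
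we assume that
$$\forall\eta,M>0,\quad\mathbb P(\Delta_t>\eta)=O(t^{-M}),\tag{$\mathcal H_\Delta$}$$
$$\forall M>0,\ \exists R>0,\quad\mathbb P\big(\sup\nolimits_{[t,t+1]}|Y|>R\big)=O(t^{-M}).\tag{$\mathcal H_{st}$}$$

We shall check these two conditions for three algorithms, under the assumption
$$\nabla^2V\text{ is bounded and }\liminf_{|x|\to\infty}|\nabla V(x)|>0.\tag{$\mathcal H_{V3}$}$$
For the discrete algorithms we set $\Gamma_n=\gamma_1+\dots+\gamma_n$, $y_n=Y_{\Gamma_n}$ and $\Delta W_{n+1}=W_{\Gamma_{n+1}}-W_{\Gamma_n}$, and we assume
$$\gamma_n\downarrow0,\qquad\Gamma_n\to\infty,\qquad\gamma_{n+1}/\gamma_n\to1,\qquad\gamma_n\log\Gamma_n\to0.\tag{$\mathcal H_\gamma$}$$
The coefficients are frozen between grid points, so that $Y$ has the form (2.1). The gradient noise of step $n+1$ is drawn at time $\Gamma_n$, and $\mathcal G_n$ denotes the information available just before this draw.

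**(i) The diffusion.** Here $P_t=\Pi(Y_{t+\cdot})$ and $\Xi_t=a^2(t)\Upsilon_t$, where $\Upsilon$ is any bounded progressive process, possibly zero.

**(ii) The Euler-Maruyama scheme.** Here
$$y_{n+1}=y_n+\gamma_{n+1}\big(-(\sigma\sigma^\top\nabla V)(y_n)+a^2(\Gamma_n)\Upsilon(y_n)+\zeta_{n+1}\big)+a(\Gamma_n)\sigma(y_n)\Delta W_{n+1},$$
where $\sigma$ is continuous with $\sigma\sigma^\top\in\mathcal S$, $\Upsilon$ is bounded, and the $\zeta_n$ are uniformly bounded martingale increments.

**(iii) L-Adam** [KB, BP3]. Let $\lambda>0$, $\beta_1\in[0,1)$ and $m_0=v_0=0$. Then
$$m_{n+1}=\beta_1m_n+(1-\beta_1)g_{n+1},\qquad v_{n+1}=(1-b_{n+1})v_n+b_{n+1}g_{n+1}^2,$$
$$Q_n=\operatorname{diag}(\lambda+\sqrt{v_n})^{-1},\qquad y_{n+1}=y_n-\gamma_{n+1}Q_{n+1}m_{n+1}+a(\Gamma_n)Q_{n+1}^{1/2}\Delta W_{n+1}.$$
The case $\beta_1=0$ is L-RMSprop. The stochastic gradients $g_n$ are uniformly bounded, with $\mathbb E[g_{n+1}|\mathcal G_n]=\nabla V(y_n)$ and $\mathbb E[g_{n+1}^2|\mathcal G_n]=\Sigma(y_n)$ for a bounded continuous function $\Sigma\ge0$. The sequences $b_n\in(0,1]$ and $\gamma_n/b_n$ are non-increasing. The usual choice is $b_n\equiv1-\beta_2$.

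### 2.2 Main results

**Theorem 2.1.** *Assume $(\mathcal H_{V1})$, $(\mathcal H_{V2})$, $(\mathcal H_\sigma)$, $(\mathcal H_\Delta)$ and $(\mathcal H_{st})$.*

*(a) If $A^2>2H^\star$, then $\operatorname{dist}(Y_t,\operatorname{argmin}(V))\to0$ in probability. More precisely, for every $\delta>0$,*
$$\mathbb P(V(Y_t)>V^\star+\delta)\le t^{-2\delta/A^2+o(1)},$$
*and for every $\delta\in(0,A^2/2)$,*
$$\sup_{s\in[t,2t]}\mathbb P(V(Y_s)>V^\star+\delta)=t^{-2\delta/A^2+o(1)}.$$

*(b) If $A^2<2H^\star$, then $\mathbb P(\liminf_{t\to\infty}V(Y_t)>V^\star)>0$.*

**Theorem 2.2.** *Assume $(\mathcal H_{V1})$, $(\mathcal H_{V2})$ and $(\mathcal H_{V3})$.*

*(a) The conclusions of Theorem 2.1 hold for (i), for (ii), and for (iii) with $b_n\to0$.*

*(b) Consider (iii) with $b_n\equiv1-\beta_2$. If $A^2>2H^\star$, then for all $\delta,\eta>0$ there is $\bar\beta<1$ such that, for every $\beta_2\in[\bar\beta,1)$,*
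$$\mathbb P(V(Y_t)>V^\star+\delta)=O(t^{-2\delta/A^2+\eta}).$$
*If $A^2<2H^\star$, then the conclusion of Theorem 2.1(b) holds for every $\beta_2$ close enough to $1$.*

A restriction on $\beta_2$ is to be expected, since Adam with fixed parameters can fail even on convex problems [RKK].

### 2.3 The discontinuous case

**Theorem 2.3.** *There is a piecewise constant matrix field $P$ on $\mathbb R^2$, with spectrum in $[1/2,3/2]$, and there are two smooth potentials $V_1,V_2$ satisfying $(\mathcal H_{V1})$–$(\mathcal H_{V3})$, such that every weak solution of*
$$dY_t=-(P\nabla V)(Y_t)\,dt+a(t)P^{1/2}(Y_t)\,dW_t$$
*behaves as follows.*

*(a) For $V=V_1$ and every large $A$, it converges in probability to a non-global minimum.*

*(b) For $V=V_2$, it converges in probability to the global minimum for some $A$ with $A^2<2H^\star$.*

Weak solutions exist by [Kr, Section 2.6] and localization.

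## 3 Application to optimization problems

### 3.1 Admissible potentials

The losses of over-parametrized models have degenerate and non-isolated critical points. The next proposition shows that $(\mathcal H_{V2})$ holds for every coercive smooth loss with a compact critical set. The argument is Yomdin's proof of Sard's theorem. Related statements appear in [FFR].

**Proposition 3.1.** *Under $(\mathcal H_{V1})$, condition $(\mathcal H_{V2})$ holds if $K$ is finite, or if $V$ is $\mathcal C^k$ with $k=\max(d,2)$.*

*Proof.* The first case is clear. For the second we use the following fact [YC, Chapter 4]. If $q$ is a polynomial and $\mathcal Q$ is a cube of side $r$, then $\{q\le0\}\cap\mathcal Q$ has at most $C$ connected components, and two points of one component are joined inside it by a curve of length at most $Cr$. Here $C$ depends only on $d$ and $\deg q$.

Cover $K$ by $O(r^{-d})$ cubes of side $r$. On each cube, the Taylor polynomial $p$ of degree $k$ satisfies $|\nabla V-\nabla p|\le\omega_r$, where $\omega_r=o(r^{k-1})$ uniformly. The critical points in the cube lie in $\{|\nabla p|^2\le\omega_r^2\}$, and $|\nabla V|\le2\omega_r$ on this set. They are thus covered by $C$ sets of $d_V$-diameter $o(r^k)$. The total is $o(r^{k-d})$. ∎

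### 3.2 Practitioner's corner: choices for $\Pi$

Condition $(\mathcal H_\sigma)$ covers every continuous function of the position with values in $\mathcal S$, such as a Newton or natural gradient matrix with clipped spectrum. It also covers every rule
$$\Pi(\omega)=\Psi\Big(\int_0^\infty\Sigma(\omega_{-s})\,\pi(ds)\Big),$$
where $\Sigma$ is bounded and continuous, $\Psi$ is continuous with values in $\mathcal S$, and $\pi$ is any probability measure on $\mathbb R_+$. This includes diagonal and full-matrix moving averages. It excludes rules that never forget, such as a running maximum.

## 4 Estimates on bounded time intervals

In Sections 4 to 6, the parameter $t$ tends to infinity along an arbitrary sequence. We set
$$L=A^2/2,\qquad\varepsilon=L/\log t,\qquad\mathcal I=[t/4,\,t\log^3t].$$
Thus $t=e^{L/\varepsilon}$, and $a^2=2\varepsilon(1+o(1))$ uniformly on $\mathcal I$. A quantity is *negligible*, and is denoted by $\mathfrak n$, if it is $O(e^{-M/\varepsilon})$ for every $M$. By a union bound and a diagonal argument, there is $\eta_t\to0$ such that
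$$G:=\{\Delta_k\le\eta_t\text{ for all }k\in\mathbb N\text{ with }[k,k+1]\cap\mathcal I\ne\emptyset\}\quad\text{satisfies}\quad\mathbb P(G^c)=\mathfrak n.\tag{4.1}$$
Moreover,
$$\forall M,\ \exists R,\qquad\mathbb P\big(\sup\nolimits_{\mathcal I}V(Y)\ge R\big)=O(e^{-M/\varepsilon}).\tag{4.2}$$
We use $(\mathcal H_\Delta)$ and $(\mathcal H_{st})$ only through (4.1) and (4.2). In particular, in any estimate concerning one value of $t$, the process itself may depend on $t$.

The letter $\tau$ denotes a stopping time such that the time intervals under consideration lie in $\mathcal I$, and $E$ denotes an event of $\mathcal F_\tau$. All estimates hold for small $\varepsilon$, uniformly in $\tau$ and $E$.

### 4.1 Upper bounds

**Lemma 4.1.** *(a) For $c\in\mathbb R$ and $T,\eta>0$,*
$$\mathbb P\big(E,\ \sup\nolimits_{[\tau,\tau+T]}V(Y)\ge c\big)\le\mathbb E\big[\mathbf 1_Ee^{(V(Y_\tau)-c+\eta)/\varepsilon}\big]+\mathfrak n.$$

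*(b) For $\rho,M>0$ there is $T$ such that, with probability $1-O(e^{-M/\varepsilon})$, the path is* regular*: it visits $K^\rho$ in every subinterval of $\mathcal I$ of length $T$, and it oscillates by at most $\rho$ on every subinterval of length $\sqrt\varepsilon$.*

*(c) Let $U$ be a union of connected components of $\{V<c\}$, let $y\in U$ and let $\rho,M>0$. There are $r',T>0$ such that, if $Y_\tau\in\mathbf B(y,r')$ on $E$, then*
$$\mathbb P\big(E,\ Y\text{ visits }(K\cap U)^\rho\text{ during }[\tau,\tau+T]\big)\ge\tfrac12\mathbb P(E)-O(e^{-M/\varepsilon}).$$

*Proof.* Let $Z_s=Y_{\tau+s}-\int_\tau^{\tau+s}\Xi_r\,dr$. On $G$ we have $|Z_s-Y_{\tau+s}|<2(T+3)\eta_t$ for $s\le T$. Let $S$ be the first $s$ at which this fails or $V(Y_{\tau+s})$ reaches a fixed level $R$, capped at $T$. On $\{V(Y_\tau)<R\}$, Itô's formula for $V(Z)$ gives
$$V(Y_{\tau+S})-V(Y_\tau)=\mathcal M_S-I_S+o(1),\qquad I_s=\int_0^s|\sigma_{\tau+r}^\top\nabla V(Z_r)|^2\,dr,$$
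where $\mathcal M$ is a martingale with $\langle\mathcal M\rangle_S=2\varepsilon(I_S+o(1))$. The terms $o(1)$ have deterministic bounds. The exponential martingale of $\theta\mathcal M/\varepsilon$ yields, for $\theta\in(0,1]$,
$$\mathbb E\Big[\exp\Big(\frac\theta\varepsilon\big(V(Y_{\tau+S})-V(Y_\tau)+(1-\theta)I_S\big)\Big)\,\Big|\,\mathcal F_\tau\Big]\le e^{o(1)/\varepsilon}.\tag{4.3}$$

(a) Take $\theta=1$ and $R=c$. On $\{V(Y_\tau)\ge c\}$ the bound is trivial.

(b) Take $R$ from (4.2). On $G$, if the path stays in $\{V<R\}\setminus K^\rho$ for a time $T$, then $I_T\ge c_0T$, with $c_0>0$ independent of $T$. By (4.3) with $\theta=1/2$, this has probability at most $e^{-(c_0T/4-C)/\varepsilon}$. We take $T$ large and sum over integer starting times.

On an interval of length $\sqrt\varepsilon$, the drift contributes $o(1)$ on $G\cap\{\sup_{\mathcal I}V(Y)<R\}$. The stochastic integral exceeds $\rho/8$ with probability at most $C\exp(-\varepsilon^{-3/2}/C)$. A union bound concludes.

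(c) Let $c'\in(V(y),c)$. The set $U_0=U\cap\{V\le c'\}$ is compact, and we may decrease $\rho$ so that $U_0^\rho\subset U$. Take $T$ from (b). For small $r'$, part (a) shows that the path stays in $U_0$ for the time $T$, except on a part of $E$ of probability $o(1)\mathbb P(E)+\mathfrak n$. If it is also regular, it visits $U_0\cap K^\rho\subset(K\cap U)^\rho$. ∎

### 4.2 Lower bounds and uphill paths

We say that *$y$ is reached from $x$ at cost $c$* if, for all $r,\eta>0$, there are $r',T>0$ such that
$$\mathbb P\big(E,\ Y_{\tau+T}\in\mathbf B(y,r)\big)\ge e^{-(c+\eta)/\varepsilon}\,\mathbb P(E)-\mathfrak n$$
whenever $Y_\tau\in\mathbf B(x,r')$ on $E$. Costs add under concatenation.

**Lemma 4.2.** *Let $\phi:[0,T]\to\mathbb R^d$ be Lipschitz. Assume that, for some $r_0>0$ and all small $\varepsilon$, the action*
$$\frac14\int_0^T\big|P_{\tau+s}^{-1/2}\big(\dot\phi_s+P_{\tau+s}\nabla V(\phi_s)\big)\big|^2\,ds$$
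*is at most $c$ on $G\cap\{\sup_{s\le T}|Y_{\tau+s}-\phi_s|\le r_0\}$. Then $\phi_T$ is reached from $\phi_0$ at cost $c$. In particular, any $y$ is reached from any $x$ at cost $C\,d_V(x,y)$.*

*Proof.* Let $r\le r_0$ be small. Set
$$\vartheta_s=a(\tau+s)^{-1}\sigma_{\tau+s}^{-1}\big(\dot\phi_s+P_{\tau+s}\nabla V(Y_{\tau+s})\big)$$
until $s=T$ or $|Y_{\tau+s}-\phi_s|\ge r$, and $\vartheta_s=0$ afterwards. Then $|\vartheta|\le C\varepsilon^{-1/2}$. Let $\mathbb Q$ be the Girsanov measure under which $\widetilde W_s=W_{\tau+s}-W_\tau-\int_0^s\vartheta$ is a Brownian motion. It agrees with $\mathbb P$ on $\mathcal F_\tau$, and
$$\frac{d\mathbb P}{d\mathbb Q}=\exp\Big(-\int\vartheta\cdot d\widetilde W-\frac12\int|\vartheta|^2\Big).$$
As long as the control is active,
$$Y_{\tau+s}-\phi_s=Y_\tau-\phi_0+\int_\tau^{\tau+s}\Xi+\int_0^sa\sigma\,d\widetilde W.$$

Let $B$ be the event that the last integral stays below $r/4$ in norm on $[0,T]$ and that $|\int\vartheta\cdot d\widetilde W|\le\varepsilon^{-3/4}$. Doob's inequality gives $\mathbb Q(E\cap B)\ge\mathbb P(E)/2$. On $B$ we have $d\mathbb P/d\mathbb Q\ge e^{-C/\varepsilon}$, so $\mathbb Q(B\setminus G)$ is negligible. Take $r'=r/4$. On $E\cap B\cap G$ the path stays within distance $r$ of $\phi$, and $d\mathbb P/d\mathbb Q\ge e^{-(c+Cr+o(1))/\varepsilon}$. This proves the first claim.

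For any values of $P$ in $\mathcal S$, the action is at most $C\int(|\dot\phi|^2+|\nabla V(\phi)|^2)\,ds$. Run a path from $x$ to $y$ at speed $|\nabla V|+\kappa$. This bound is then at most $2C\int(|\nabla V(\phi)|+\kappa)|\dot\phi|\,ds$. Letting $\kappa\to0$ and optimizing over the path gives the second claim. ∎

The next proposition is the only place where the rule $\Pi$ is used.

**Proposition 4.3.** *For every $y\in\mathbb R^d$ there is $z\in K$ with $h(z,y)=V(y)$ such that $y$ is reached from $z$ at cost $V(y)-V(z)$.*

*Proof.* We first find a path $\phi$ on $\mathbb R_-$ such that
$$\dot\phi_s=\Pi(\phi_{s+\cdot})\nabla V(\phi_s)\quad(s\le0),\qquad\phi_0=y.\tag{4.4}$$
Let $\mathcal K$ be the set of paths $\omega$ on $\mathbb R_-$ with $\omega_0=y$ and with Lipschitz constant at most $\bar\sigma_0^2\max_{\{V\le V(y)\}}|\nabla V|$. It is convex, and compact by the Arzelà–Ascoli theorem. For $\omega\in\mathcal K$, solve the ordinary differential equation $\dot\phi_s=\Pi(\omega_{s+\cdot})\nabla V(\phi_s)$ backwards from $\phi_0=y$. Since $V(\phi_s)$ is non-decreasing in $s$, the solution stays in $\{V\le V(y)\}$ and belongs to $\mathcal K$. The map $\omega\mapsto\phi$ is continuous by dominated convergence and Gronwall's lemma. The Schauder–Tychonoff theorem gives a fixed point, which solves (4.4).

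We have $\underline\sigma_0^2\int_{-\infty}^0|\nabla V(\phi_s)|^2ds\le V(y)-V^\star$. Hence $\phi_{-T_j}\to z\in K$ along some sequence $T_j\to\infty$. This point satisfies $V(z)=\inf_sV(\phi_s)$ and $h(z,y)=V(y)$.

Let $\eta>0$ and choose $T$ with $\int_{-\infty}^{-T}|\nabla V(\phi_s)|^2ds\le\eta$. The set $\{\phi_{s+\cdot}:s\in[-T,0]\}$ is compact. So there are $T',r_0>0$ such that, for $s\in[-T,0]$ and any path $\omega$,
$$\sup\nolimits_{[-T',0]}|\omega-\phi_{s+\cdot}|\le r_0\quad\Longrightarrow\quad\|\Pi(\omega)-\Pi(\phi_{s+\cdot})\|\le\eta/T.$$
We apply Lemma 4.2 to the restriction of $\phi$ to $[-T_j,0]$, with $T_j\ge T+T'$.

On $[-T_j,-T]$ the action is at most $C\eta$, whatever the preconditioner is. During this period the earlier past of $Y$ is forgotten. On $G$, and within distance $r_0$ of $\phi$, the preconditioner is then within $2\eta$ of $\Pi(\phi_{s+\cdot})$ in $L^1([-T,0])$. The integrand of the action is Lipschitz in $P\in\mathcal S$, with a constant independent of $T$. By (4.4), the action on $[-T,0]$ is therefore at most
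$$\int_{-T}^0\langle\nabla V(\phi_s),\dot\phi_s\rangle\,ds+C\eta\le V(y)-V(z)+C\eta.$$
Finally, $\phi_{-T_j}$ is reached from $z$ at cost $C\,d_V(z,\phi_{-T_j})$, which tends to $0$. ∎

## 5 Balance of the flows between critical points

### 5.1 Crossing a cut

A *cut* is a partition of $K$ into two non-empty compact sets $F$ and $F'$. Its *height* is $\min\{h(x,x'):x\in F,\ x'\in F'\}$.

**Lemma 5.1.** *Let $(F,F')$ be a cut of height $c$ and let $\rho,\eta,M>0$. There are $z\in F$ and $r',T>0$ such that, if $Y_\tau\in\mathbf B(z,r')$ on $E$, then*
$$\mathbb P\big(E,\ Y\text{ visits }(F')^\rho\text{ during }[\tau,\tau+T]\big)\ge e^{(V(z)-c-\eta)/\varepsilon}\,\mathbb P(E)-O(e^{-M/\varepsilon}).$$

*Proof.* Each component of $\{V<c\}$ contains a critical point, and no component meets both $F$ and $F'$. Let $U$ and $U'$ be the unions of the components meeting $F$ and $F'$ respectively. The closed sets
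$$\overline U\cup(F\cap\{V\le c\})\qquad\text{and}\qquad\overline{U'}\cup(F'\cap\{V\le c\})$$
cover $\{V\le c\}$, because a non-critical point at level $c$ is a limit of lower points. Some component of $\{V\le c\}$ meets both sets, so they have a common point $w$. Necessarily $V(w)=c$. Near a non-critical point the set $\{V<c\}$ is connected, so $w\in K$. Two cases remain.

• **Case $w\in F'\cap\overline U$.** Choose $y\in U$ with $|y-w|<\rho/2$. The point $z$ given by Proposition 4.3 lies in $U$, hence in $F$. The cost from $z$ to $y$ is less than $c-V(z)$.

• **Case $w\in F\cap\overline{U'}$.** Take $z=w$. By Lemma 4.2, some $y\in U'$ close to $w$ is reached from $w$ at cost $\eta/2$. Then apply Lemma 4.1(c) to $U'$, noting that $K\cap U'\subset F'$. ∎

### 5.2 The occupation measure

Fix $\ell\in(0,L]$ and $M_0>0$. For each $t$, choose a stopping time $\tau\in[t/2,4t]$ and an event $E\in\mathcal F_\tau$ with $\mathbb P(E)\ge e^{-M_0/\varepsilon}$. Set $\mathcal T=e^{\ell/\varepsilon}$, $\overline{\mathcal T}=\varepsilon^{-2}\mathcal T$ and
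$$\mu(B)=\int_0^{\overline{\mathcal T}}e^{-s/\mathcal T}\,\mathbb P(Y_{\tau+s}\in B\mid E)\,ds.$$
The *order* of a non-negative quantity $q$ is $\operatorname{ord}(q)=\limsup\varepsilon\log q$. We define
$$u(x)=\inf_{r>0}\operatorname{ord}\mu(\mathbf B(x,r)),\qquad f=u+V.$$
If $\mu$ were proportional to the Gibbs measure, $f$ would be constant.

The error terms $O(e^{-M/\varepsilon})$ of the previous lemmas still have arbitrarily negative order after division by $\mathbb P(E)$ and integration over $[0,\overline{\mathcal T}]$. Changing $\overline{\mathcal T}$ by a bounded amount also has a negligible effect. We omit such terms below.

**Proposition 5.2.**

*(a) $\max_Ku=\ell$.*

*(b) If $y$ is reached from $x$ at cost $c$, then $u(y)\ge u(x)-c$. The function $f$ is finite and continuous, and $f(K)$ has Lebesgue measure zero.*

*(c) If $x,y\in K$ and $h(x,y)<f(x)$, then $f(y)\ge f(x)$.*

*(d) If $V(Y_\tau)\le v$ on $E$, then $\max_Kf\le\ell+v$.*

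*Proof.* (a), (b) Clearly $u\le\ell$. A regular path spends a time at least $\sqrt\varepsilon$ in $K^{2\rho}$ during each interval of length $T+1$. Thus $\operatorname{ord}\mu(K^{2\rho})=\ell$ for every $\rho$, and a finite cover of $K$ gives $\sup_Ku=\ell$.

The inequality in (b) follows by applying the definition of the cost at the stopping times $\tau+s$ and integrating in $s$. By Lemma 4.2, $u$ is finite and Lipschitz for $d_V$. So is $V$, and hence $f$. This gives continuity, and $(\mathcal H_{V2})$ shows that $f(K)$ is a null set.

• **The balance inequality.** Let $(F,F')$ be a cut of height $c$. We claim that
$$\min\nolimits_Ff\le\max\big(\max\nolimits_{F'}f,\ c\big).\tag{5.1}$$
If moreover $V(Y_\tau)\le v$ on $E$ and $F\subset\{V>v\}$, we claim that
$$\min\nolimits_Ff\le\max\big(\max\nolimits_{F'}f,\ v\big).\tag{5.2}$$

Let $\eta>0$. Choose $\rho$ so small that $F^{2\rho}$ and $(F')^{2\rho}$ are disjoint, that $V$ varies by less than $\eta$ on balls of radius $2\rho$ centred in $K$, and that
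$$\operatorname{ord}\int_{(F')^{2\rho}}e^{V/\varepsilon}\,d\mu\le\max\nolimits_{F'}f+\eta.\tag{5.3}$$
The last condition is obtained from a finite cover of $F'$.

Consider the successive passages of $Y$ between $F^\rho$ and $(F')^\rho$ during $[\tau,\tau+\overline{\mathcal T}]$. Give the weight $e^{-s/\mathcal T}$ to a passage completed at time $\tau+s$. Let $N$ be the total weight of the passages from $F^\rho$ to $(F')^\rho$, and $N'$ that of the opposite passages. The two kinds alternate and the weights decrease, so
$$N\le N'+\mathbf 1_B,\tag{5.4}$$
where $B$ is the event that the first visit to $K^\rho$ from time $\tau$ on takes place in $F^\rho$.

Take $T$ large enough for Lemmas 4.1(b) and 5.1. Let $A_s$ be the event that $Y_{\tau+s}\in F^\rho$ and that $Y$ visits $(F')^\rho$ within the next $T$ units of time. Let $A'_s$ be the event that $Y_{\tau+s}\in(F')^{2\rho}$ and that $Y$ visits $F^\rho$ within the next $T$ units of time. On regular paths,
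$$N\ge\frac1{2T}\int_0^{\overline{\mathcal T}-T}e^{-s/\mathcal T}\mathbf 1_{A_s}\,ds,\qquad N'\le\frac1{\sqrt\varepsilon}\int_0^{\overline{\mathcal T}}e^{-s/\mathcal T}\mathbf 1_{A'_s}\,ds.\tag{5.5}$$
For the first inequality, $A_s$ forces a passage to be completed during $[\tau+s,\tau+s+T]$. For the second, consider the last exit from $(F')^\rho$ in a passage towards $F^\rho$. The passage ends at most $T$ units of time later. Hence $A'_s$ holds during the $\sqrt\varepsilon$ units of time following this exit, and these intervals are disjoint for distinct passages.

We insert (5.5) into (5.4) and take expectations given $E$. Both integrals are at most $\mathcal T$, so irregular paths contribute only an error term. By Lemma 5.1 with $r'\le\rho$, the expectation of the first integral has order at least $\min_Ff-c-\eta$. On $A'_s$ the potential reaches the level $c-\eta$. By Lemma 4.1(a) and (5.3), the expectation of the second integral has order at most $\max_{F'}f-c+3\eta$. Bounding $\mathbf 1_B$ by $1$ and letting $\eta\to0$ gives (5.1).

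Under the additional assumptions we have $c>v$. The component of $Y_\tau$ in $\{V\le v\}$ contains a critical point, which must belong to $F'$. Thus every path from $Y_\tau$ to $F$ reaches the level $c$. On $B$, a regular path therefore reaches the level $c-\eta$ before time $\tau+T$. By Lemma 4.1(a), the conditional probability of this event has order at most $v-c+2\eta$. This gives (5.2).

(c) Suppose that $f(y)<f(x)$. By (b), there is $\theta\notin f(K)$ with $\max(f(y),h(x,y))<\theta<f(x)$. Then $F=K\cap\{f>\theta\}$ and $F'=K\cap\{f<\theta\}$ form a cut of height less than $\theta$. This contradicts (5.1).

(d) Otherwise, choose $\theta\in(\ell+v,\max_Kf)\setminus f(K)$ and define $F,F'$ in the same way. Since $u\le\ell$, the non-empty set $K\cap\{V\le v\}$ lies in $F'$. This contradicts (5.2). ∎

## 6 Convergence of the annealed process

### 6.1 Bounds on long time intervals

For $\ell>0$, let $S_\ell=\{x:D(x)>\ell\}$. Its points are local minima, so $S_\ell\subset K$.

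**Lemma 6.1.** *The functions $V$ and $D$ take finitely many values on $S_\ell$. In particular $H^\star<\infty$. For every $x$ there is $y\in S_\ell$ with $V(y)\le V(x)$ and $h(x,y)\le V(x)+\ell$.*

*Proof.* Choose $r$ such that $V$ varies by less than $\ell$ on balls of radius $r$ centred in $K$. If $x,x'\in S_\ell$ and $|x-x'|\le r$, then neither point is lower than the other, and $h(x,x')<V(x)+\ell$. So they have the same potential and the same depth. The first claim follows because $K$ is bounded.

Let $y$ minimize $V$ on the component $\mathcal U$ of $x$ in $\{V\le V(x)+\ell\}$. Suppose that $D(y)\le\ell$. Then there are points $y_n$ with $V(y_n)<V(y)$ and $\limsup h(y,y_n)\le V(x)+\ell$. A limit point of $(y_n)$ belongs to $\mathcal U$ and has potential less than $V(x)+\ell$, so it is interior to $\mathcal U$. Hence some $y_n$ lies in $\mathcal U$, which is impossible. ∎

**Proposition 6.2.** *Let $0<\ell<\ell'<L$ and $\rho>0$. Uniformly in $s\in[t/2,t]$, the probability that $Y$ avoids $S_\ell^\rho$ during $[s,s+e^{\ell'/\varepsilon}]$ is negligible.*

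*Proof.* We use Section 5.2 with a parameter $\ell_1\in(\ell,\ell')$. Take $x\in K$ with $u(x)=\ell_1$, and take $y\in S_\ell$ from Lemma 6.1. Then $h(x,y)<f(x)$, so $f(y)\ge f(x)$ and $u(y)\ge\ell_1$. Moreover,
$$\mu(S_\ell^\rho)\le\mathcal T\ \mathbb P\big(Y\text{ visits }S_\ell^\rho\text{ during }[\tau,\tau+\overline{\mathcal T}]\ \big|\ E\big).$$
This conditional probability thus has order $0$, along every subsequence and for every choice of $(\tau,E)$. Fix $\eta\in(0,\ell'-\ell_1)$. For small $\varepsilon$ the probability is therefore at least $e^{-\eta/\varepsilon}$, uniformly over all $(\tau,E)$ with $\mathbb P(E)\ge e^{-M_0/\varepsilon}$.

Divide the interval into $\lfloor\varepsilon^2e^{(\ell'-\ell_1)/\varepsilon}\rfloor$ blocks of length $\overline{\mathcal T}$. As long as the probability of no visit so far exceeds $e^{-M_0/\varepsilon}$, each block multiplies it by at most $1-e^{-\eta/\varepsilon}$. So it ends below $e^{-M_0/\varepsilon}$, and $M_0$ is arbitrary. ∎

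**Proposition 6.3.** *Let $\ell\in(0,L]$, $v,c\in\mathbb R$ and $\eta>0$. If $\tau\in[t/2,t]$ and $V(Y_\tau)\le v$ on $E$, then*
$$\mathbb P\big(E,\ \sup\nolimits_{[\tau,\tau+2e^{\ell/\varepsilon}]}V(Y)\ge c\big)\le e^{(\ell+v-c+\eta)/\varepsilon}\,\mathbb P(E)+\mathfrak n.$$

*Proof.* Events with $\mathbb P(E)<e^{-M_0/\varepsilon}$ are absorbed by the error term, since $M_0$ is arbitrary. It is thus enough to show, in the setting of Section 5.2, that the conditional probability has order at most $\ell+v-c$.

By Lemma 4.1(a), the probability of reaching the level $c$ within time $T+1$ has order at most $v-c$. If a regular path first reaches this level later, then it has spent a time at least $\sqrt\varepsilon$ in $K^{2\rho}$ during the preceding $T+1$ units of time. As in (5.5), this has conditional probability at most
$$e^2\varepsilon^{-1/2}e^{(\eta-c)/\varepsilon}\int_{K^{2\rho}}e^{V/\varepsilon}\,d\mu,$$
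up to an error term. For small $\rho$, Proposition 5.2(d) bounds the order of the integral by $\ell+v+\eta$. We let $\eta\to0$. ∎

### 6.2 A bound at a fixed time

**Proposition 6.4.** *Let $v,c\in\mathbb R$ and $\eta>0$. If $\tau\in[t/2,t]$ and $V(Y_\tau)\le v$ on $E$, then*
$$\mathbb P(E,\ V(Y_t)\ge c)\le e^{(v-c+\eta)/\varepsilon}\,\mathbb P(E)+\mathfrak n.$$

*Proof.* We may assume $\eta<L$. Let $L=\ell_0>\ell_1>\dots>\ell_m=\eta/2$, where $\ell_1,\dots,\ell_{m-1}$ are the values of $D$ in $(\eta/2,L)$. Then $D\ge\ell_j$ on $S_{\ell_{j+1}}$. Let $\kappa>0$ be smaller than every gap $\ell_j-\ell_{j+1}$ and satisfy $(5m+3)\kappa\le\eta/2$. Choose $\rho$ such that $V$ varies by less than $\kappa$ on balls of radius $2\rho$ centred in $K$.

Set $\tau_0=\tau$ and $s_j=t-e^{(\ell_j+\kappa)/\varepsilon}$ for $1\le j\le m$. If $\tau_{j-1}\ge s_j$, set $\tau_j=\tau_{j-1}$. Otherwise let $\tau_j$ be the first visit to $S_{\ell_j}^\rho$ from time $s_j$ on, capped at $t$. By Proposition 6.2, these visits occur by time $t$ outside an event of negligible probability. We prove by induction that, for every $c$,
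$$\mathbb P(E,\ V(Y_{\tau_j})\ge c)\le e^{(v-c+5j\kappa)/\varepsilon}\,\mathbb P(E)+\mathfrak n.\tag{6.1}$$

This is trivial for $j=0$. Assume it for $j$. Split $E$ according to whether $V(Y_{\tau_j})$ is at most $v$, is at least $c$, or lies in one of finitely many intervals of length $\kappa$ in between. Applying (6.1) and Proposition 6.3 to these pieces gives, for every $c$,
$$\mathbb P\big(E,\ \sup\nolimits_{[\tau_j,t]}V(Y)\ge c\big)\le e^{(\ell_j+v-c+(5j+3)\kappa)/\varepsilon}\,\mathbb P(E)+\mathfrak n.\tag{6.2}$$

Suppose now that $V(Y_{\tau_{j+1}})\ge c$ and $V(Y_{\tau_j})<c-\kappa$. Outside the negligible event above, $Y_{\tau_{j+1}}$ is within $2\rho$ of some $z\in S_{\ell_{j+1}}$, and $V(z)\ge c-\kappa>V(Y_{\tau_j})$. By the definition of the depth, the potential has reached the level $V(z)+\ell_j\ge c-\kappa+\ell_j$ during $[\tau_j,\tau_{j+1}]$. When we use (6.2) at this level, the terms $\ell_j$ cancel. Adding (6.1) at the level $c-\kappa$ gives (6.1) for $j+1$.

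The proposition follows from (6.2) with $j=m$. ∎

### 6.3 Proof of Theorem 2.1(a)

• **Upper bound.** Take $\ell\in(H^\star,L)$, so that $S_\ell=\operatorname{argmin}(V)$. By Proposition 6.2, $Y$ visits $\{V\le V^\star+\eta\}$ during $[t/2,t]$ outside an event of negligible probability. We apply Proposition 6.4 at the first such visit and obtain
$$\mathbb P(V(Y_t)\ge V^\star+\delta)\le e^{(2\eta-\delta)/\varepsilon}+\mathfrak n.$$
This is the claim, since $e^{-\delta/\varepsilon}=t^{-2\delta/A^2}$.

• **Lower bound.** Let $\delta<\delta+\eta<\ell<L$. We use Section 5.2 with $\tau=t$ and $E=\Omega$. Take $x\in K$ with $u(x)=\ell$. We look for a point $y$ with $V(y)>V^\star+\delta$ and $u(y)\ge\ell-\delta-\eta$.

If $V(x)>V^\star+\delta$, take $y=x$. Otherwise take $y$ on the boundary of the component of $x$ in $\{V<V^\star+\delta+\eta\}$, and take $z$ from Proposition 4.3. Then $h(x,z)\le V(y)<f(x)$. Parts (b) and (c) of Proposition 5.2 give $f(y)\ge f(z)\ge f(x)\ge\ell+V^\star$, as required.

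Finally,
$$\mu(\{V>V^\star+\delta\})\le\mathcal T\sup_{s\in[t,2t]}\mathbb P(V(Y_s)>V^\star+\delta).$$
So this supremum has order at least $-\delta-\eta$ along every subsequence. ∎

### 6.4 Proof of Theorem 2.1(b)

Take $x^\circ$ with $v:=V(x^\circ)>V^\star$ and $D(x^\circ)>L$. Let $c\in(v+L,v+D(x^\circ))$ and let $\mathcal U$ be the component of $x^\circ$ in $\{V<c\}$. Then $V\ge v$ on $\mathcal U$. By Lemma 6.1, there is $\delta\in(0,L/2)$ such that $v+L+4\delta<c$ and $V(S_{L/2})$ does not meet $(v,v+4\delta]$. Set $O=\mathcal U\cap\{V\le v+\delta\}$.

• **Entering the well.** By (4.2), Lemma 4.2 and a finite cover, there is $M_0$ such that $Y$ visits $O$ during $[t/2,t]$ with probability at least $2e^{-M_0/\varepsilon}$.

• **One period.** Let $\tau\in[t/2,t]$, let $Y_\tau\in O$ on $E$, and assume $\mathbb P(E)\ge e^{-M_0/\varepsilon}$. Set $J=[t,t+e^{(L/2+\delta)/\varepsilon}]$ and let $\rho$ be small. Given $E$, the following four properties hold together with probability at least $1-e^{-\delta/(2\varepsilon)}$.

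1. $Y$ stays in $\mathcal U$ during $[\tau,2t]$, by Proposition 6.3.
2. $V(Y_t)<v+2\delta$, by Proposition 6.4.
3. $V(Y)<v+4\delta+L/2$ on $J$, by property 2 and Proposition 6.3.
4. $Y$ comes within $2\rho$ of some $z\in S_{L/2}$ during $J$, by Proposition 6.2.

If $V(z)>v+4\delta$, then going from $Y_t$ to $z$ requires reaching the level $V(z)+L/2$, which property 3 forbids. Hence $V(z)\le v$. So $Y$ stays in $\mathcal U$ until time $2t$ and visits $O$ again during $[t,2t]$.

• **Iteration.** We apply this with $t=2^jt_0$ for $j\ge0$. The failure probabilities $(2^jt_0)^{-\delta/(2L)}$ have a sum less than $1/2$ when $t_0$ is large. In particular, the condition on $\mathbb P(E)$ is preserved at each step. With positive probability, $Y$ stays in $\mathcal U$ for all times after $t_0$. ∎

## 7 Convergence of the concrete algorithms

### 7.1 Boundedness of the potential

Both discrete algorithms can be written as
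$$Z_{n+1}=Z_n-\gamma_{n+1}\big(Q_n\nabla V(Z_n)+r_{n+1}\big)+\xi_{n+1},\tag{7.1}$$
where $Q_n\in\mathcal S$ is $\mathcal G_n$-measurable and
$$\mathbb E[e^{\langle\theta,\xi_{n+1}\rangle}|\mathcal G_n]\le e^{C\gamma_{n+1}a^2(\Gamma_n)|\theta|^2},\qquad\theta\in\mathbb R^d.\tag{7.2}$$
For (ii) we take $Z_n=y_n$ and $Q_n=\sigma\sigma^\top(y_n)$, and then $|r_{n+1}|\le Ca^2(\Gamma_n)$.

For (iii) we take $Z_n=y_n-\alpha\gamma_nQ_nm_n$ with $\alpha=\beta_1/(1-\beta_1)$. Since $(1+\alpha)m_{n+1}=g_{n+1}+\alpha m_n$, equation (7.1) holds with
$$\xi_{n+1}=-\gamma_{n+1}Q_n\big(g_{n+1}-\nabla V(y_n)\big)+a(\Gamma_n)Q_{n+1}^{1/2}\Delta W_{n+1},$$
$$r_{n+1}=(Q_{n+1}-Q_n)g_{n+1}+Q_n\big(\nabla V(y_n)-\nabla V(Z_n)\big)+\alpha\Big(Q_{n+1}-\frac{\gamma_n}{\gamma_{n+1}}Q_n\Big)m_n.$$
We have $\|Q_{n+1}-Q_n\|\le C\sqrt{b_{n+1}}$, so $|r_{n+1}|\le C\sqrt b+o(1)$, where $b=\lim b_n$.

In both cases, (7.2) follows by integrating first over $\Delta W_{n+1}$, then using Hoeffding's lemma and $\gamma_{n+1}=o(a^2(\Gamma_n))$.

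**Lemma 7.1.** *Assume $(\mathcal H_{V1})$ and $(\mathcal H_{V3})$. Then $(\mathcal H_{st})$ holds for (ii), and for (iii) if $b$ is small enough, with $R$ independent of $b$. It also holds for every process (2.1) with $P_t\in\mathcal S$ and $|\Xi_t|\le Ca^2(t)$.*

*Proof.* Write $g=\nabla V(Z_n)$, $\gamma=\gamma_{n+1}$ and $a=a(\Gamma_n)$, and assume that $|r_{n+1}|\le r_0$ for large $n$. For large $n$, Taylor's formula gives
$$V(Z_{n+1})-V(Z_n)\le-\gamma\big(\tfrac12\underline\sigma_0^2|g|^2-Cr_0^2\big)+\langle g,\xi_{n+1}\rangle+C|\xi_{n+1}|^2.$$
By (7.2) and the Cauchy–Schwarz inequality, there is $\theta_0>0$ such that, whenever $0<pa^2\le\theta_0$,
$$\mathbb E[e^{pV(Z_{n+1})}|\mathcal G_n]\le e^{pV(Z_n)}\exp\big(-p\gamma(\tfrac14\underline\sigma_0^2|g|^2-Cr_0^2-Ca^2)\big).$$
We have $p\gamma\le1$ for large $n$. If $r_0$ is small, $(\mathcal H_{V3})$ then gives $c_0,R_0>0$ and $n_0$ such that
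$$\mathbb E[e^{pV(Z_{n+1})}|\mathcal G_n]\le(1-c_0p\gamma)e^{pV(Z_n)}+Cp\gamma e^{pR_0},\qquad n\ge n_0.\tag{7.3}$$

The vector $Z_{n_0}$ has Gaussian tails and $V$ grows at most quadratically. So (7.3) gives $\sup_n\mathbb Ee^{p_0V(Z_n)}<\infty$ for some fixed $p_0>0$. Let $t=\Gamma_n$ and let $k$ be the first index with $\Gamma_k\ge t/2$. The event $E=\{V(Z_k)\le\sqrt t\}$ has probability $1-O(e^{-p_0\sqrt t})$. Iterate (7.3) from $k$ with $p=c_1\log t$, where $c_1>0$ is small. This gives $\mathbb E[\mathbf 1_Ee^{pV(Z_n)}]\le Ce^{pR_0}$, and hence
$$\mathbb P(V(Z_n)>R)=O(t^{-c_1(R-R_0)}).$$

In continuous time, Itô's formula bounds the drift of $e^{pV(Y_s)}$ by $-c_0pe^{pV(Y_s)}+Cpe^{pR_0}$, and the same argument applies.

Finally, the drift of $Y$ grows at most linearly, and the martingale part exceeds $R$ on a unit interval with probability at most $Ct^{-R^2/C}$. Gronwall's lemma gives the bound on $\sup_{[t,t+1]}|Y|$. ∎

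### 7.2 Proof of Theorem 2.2

It remains to bound $\Delta_t$. For (i) we have $\Delta_t=O(1/\log t)$.

Call a random quantity *small* if, for all $\eta,M>0$, it exceeds $\eta$ with probability $O(t^{-M})$. We use two facts about the discrete algorithms, on a window of bounded length around $t$.

- For all $\eta,M>0$ there is $h_0>0$ such that, with probability $1-O(t^{-M})$, $Y$ oscillates by at most $\eta$ on all subintervals of length $h_0$. This follows from Lemma 7.1 and the exponential martingale inequality.
- The partial sums of $\sum\gamma_n\chi_n$ are uniformly small if the $\chi_n$ are bounded martingale increments. This is Azuma's inequality, since $\sum\gamma_n^2=o(1/\log t)$ over the window.

• **Euler-Maruyama scheme.** Take $\Pi(\omega)=\sigma\sigma^\top(\omega_0)$. On $[\Gamma_n,\Gamma_{n+1})$ we have $P_s=\sigma\sigma^\top(y_n)$ and
$$\Xi_s=P_s\big(\nabla V(Y_s)-\nabla V(y_n)\big)+a^2(\Gamma_n)\Upsilon(y_n)+\zeta_{n+1}.$$
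The two facts show that $\Delta_t$ is small.

• **L-Adam, drift term.** Here $P_s=Q_{n+1}$ on $[\Gamma_n,\Gamma_{n+1})$. We sum (7.1) and use $|Z_n-y_n|\le C\gamma_n$ and the two facts. This bounds the first term of $\Delta_t$ by $C\sqrt b$ plus a small quantity.

• **L-Adam, preconditioner.** Let $\varkappa=\lim\gamma_n/b_n\in[0,\infty)$ and set
$$\overline\Sigma(\omega)=\int_0^\infty e^{-s}\,\Sigma(\omega_{-\varkappa s})\,ds,\qquad\Pi(\omega)=\operatorname{diag}\Big(\lambda+\sqrt{\overline\Sigma(\omega)}\Big)^{-1}.$$
This rule satisfies $(\mathcal H_\sigma)$. Let $\pi_{n,k}=b_k\prod_{j=k+1}^n(1-b_j)$ and $\chi_k=g_k^2-\Sigma(y_{k-1})$. Then
$$v_n=\sum_{k\le n}\pi_{n,k}\Sigma(y_{k-1})+w_n,\qquad w_n=\sum_{k\le n}\pi_{n,k}\chi_k.$$
The measures $\sum_k\pi_{n,k}\delta_{\Gamma_n-\Gamma_{k-1}}$ converge weakly to the exponential law of mean $\varkappa$, which is $\delta_0$ if $\varkappa=0$. By the first fact, $v_{n+1}-w_{n+1}-\overline\Sigma(Y_{s+\cdot})$ is small, uniformly over the steps of the window and over $s\in[\Gamma_n,\Gamma_{n+1})$.

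If $\varkappa>0$, then $\sum_k\pi_{n,k}^2\le\max_k\pi_{n,k}=o(1/\log\Gamma_n)$. Azuma's inequality shows that $w_n$ is small at the start of the window. The recursion $w_{n+1}=w_n-b_{n+1}w_n+b_{n+1}\chi_{n+1}$, the second fact and Gronwall's lemma show that it is uniformly small on the window.

If $\varkappa=0$, we square the same recursion and obtain
$$\gamma_{n+1}|w_n|^2\le\frac{\gamma_{n+1}}{b_{n+1}}\big(|w_n|^2-|w_{n+1}|^2\big)+2\gamma_{n+1}(1-b_{n+1})\langle w_n,\chi_{n+1}\rangle+C\gamma_{n+1}b_{n+1}.$$
We sum over the window. The first terms contribute at most $o(1)$, because $\gamma_n/b_n$ decreases to $0$ and $w_n$ is bounded. The second terms have a small sum. Hence $\sum\gamma_n|w_n|^2$ is at most $Cb$ plus a small quantity.

The map $v\mapsto(\lambda+\sqrt v)^{-1}$ is $\frac12$-Hölder. In both cases we conclude that
$$\forall\eta,M>0,\qquad\mathbb P(\Delta_t>Cb^{1/4}+\eta)=O(t^{-M}),\tag{7.4}$$
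with $C$ independent of $b$. For $b=0$ this is $(\mathcal H_\Delta)$, which proves (a).

• **Constant $\beta_2$.** Suppose that the bound in (b) fails along a sequence $\beta_2^{(k)}\to1$. Choose times $t_k\to\infty$ at which the $k$-th algorithm satisfies
$$\mathbb P(V(Y_{t_k})>V^\star+\delta)>t_k^{-2\delta/A^2+\eta}.$$
By (7.4) and Lemma 7.1, we can take $t_k$ so large that this sequence of processes satisfies (4.1) and (4.2). This contradicts Section 6.3.

The same reasoning shows that the first two steps of Section 6.4 hold for $\beta_2$ close to $1$ and all large $t$. The iteration is unchanged. ∎

## 8 Proof of Theorem 2.3

Let $V(x)=U(x_1)+x_2^2/2$. The function $U$ is smooth, coercive, and quadratic near $\pm\infty$. It has exactly five critical points $z_2<s_2<z_1<s_1<z_0$, with
$$U(z_2)=\nu,\qquad U(s_2)=204,\qquad U(z_1)=1,\qquad U(s_1)=203,\qquad U(z_0)=0.$$
We identify them with points of the horizontal axis. We also require that $U''(z_1)=0$ and that $U'=1$ on a compact interval $J\subset(z_1,s_1)$ of length $200$. We set
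$$P(x)=\begin{pmatrix}1&q(x)\\q(x)&1\end{pmatrix},\qquad q(x)=\tfrac12\operatorname{sgn}(x_2)\,\mathbf 1_J(x_1).$$
The potential $V_1$ corresponds to $\nu=1/2$, for which $z_2$ is not a global minimum. The potential $V_2$ corresponds to $\nu=-1$, for which $z_2$ is the global minimum and $H^\star=204$. It suffices to show that $Y_t\to z_2$ in probability, in both cases, whenever $L=A^2/2>203$.

Lemmas 4.1 and 4.2 do not involve $\Pi$. They apply with $G=\Omega$, thanks to Lemma 7.1. Fix $\ell$ with $203<\ell<\min(L,203.4)$ and set $\mathcal T=e^{\ell/\varepsilon}$.

• **The barrier from $z_1$ to $s_1$ is raised.** Let $\psi$ be smooth and supported in $J$, with $0\le\psi\le1/8$, $|\psi'|\le1/16$ and $\int\psi=24$. Set
$$\Phi(x)=U(\max(x_1,z_1))+\frac18\int_{-\infty}^{x_1}\psi+\frac{x_2^2}4-\psi(x_1)|x_2|.$$
We claim that
$$\langle P\nabla\Phi,\nabla\Phi-\nabla V\rangle\le0\qquad\text{for }x_2\ne0.\tag{8.1}$$
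If $x_1\notin J$, the left side equals $-x_2^2/4$. If $x_1\in J$, set $y=|x_2|$ and $w=\psi/8-\psi'y$. The left side then equals
$$w+w^2-\psi w+\psi^2-\frac\psi2-\frac y4-\frac{y^2}4.$$
This is non-positive, because $w\le\psi/8+y/16$, $w^2\le\psi/256+y^2/128$, $-\psi w\le y/128$ and $\psi^2\le\psi/8$.

Let $\theta\in(0,1)$ and apply the Itô–Tanaka formula to $e^{\theta\Phi(Y)/\varepsilon}$. The local time term on $\{x_2=0\}$ is non-positive, and by ellipticity the process spends no time on this line. By (8.1), the drift is at most
$$\frac\theta\varepsilon e^{\theta\Phi/\varepsilon}\big(-c_\theta|\nabla\Phi|^2+C\varepsilon(1+|x_2|)\big),\qquad c_\theta>0.$$

Fix small $\eta,\kappa>0$. On $\{x_1\le s_1-\kappa,\ \Phi\ge1+\eta\}$, the ratio $|\nabla\Phi|^2/(1+|x_2|)$ is bounded away from zero. This is clear for $x_1\notin J$. For $x_1\in J$, we have $\partial_1\Phi\ge1/2$ if $|x_2|\le8$, and $|\partial_2\Phi|\ge|x_2|/4$ otherwise. Hence the drift is at most $Ce^{\theta(1+\eta)/\varepsilon}$ on $\{x_1\le s_1-\kappa\}$.

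For small $\kappa$ we have $\Phi\ge206-\eta$ on the line $\{x_1=s_1-\kappa\}$. Starting close to $z_1$, the probability of reaching this line within time $3\mathcal T$ is therefore at most
$$C\mathcal Te^{-\theta(205-2\eta)/\varepsilon}.\tag{8.2}$$
The same computation applies to $V$ itself on $\{x_1\le s_2-\kappa\}$, where $P=I$. Starting close to $z_2$, the probability of reaching $\{x_1=s_2-\kappa\}$ within time $3\mathcal T$ is at most
$$C\mathcal Te^{-\theta(203.5-2\eta)/\varepsilon}.\tag{8.3}$$
Both bounds tend to $0$ if $\theta$ is close to $1$ and $\eta$ is small.

• **Moves to the left.** On $[s_1,z_0]$ and on $[s_2,z_1]$ we have $P=I$. We apply Lemma 4.2 along the reversed gradient flow on the horizontal axis, joined to the critical points by short segments. We then use Lemma 4.1(c) just to the left of the saddle. Starting close to $z_0$ or $s_1$, the process thus visits a given neighbourhood of $z_1$ in bounded time with probability at least $e^{-(203+\eta)/\varepsilon}$, up to the error terms of these lemmas. The same holds for a visit near $z_2$, starting close to $z_1$ or $s_2$.

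• **Conclusion.** Take $\eta<\ell-203$ and start at time $t-3\mathcal T$. By Lemma 4.1(b), the process comes close to a critical point in every interval of some fixed length $T$. Repeated trials show that the following happens with probability tending to $1$.

1. The process comes close to $z_1$ or $z_2$ within time $\mathcal T$.
2. From $z_1$, it stays in $\{x_1<s_1-\kappa\}$ by (8.2), and so comes close to $z_2$ within a further time $\mathcal T$.
3. By (8.3), it then stays in $\{x_1<s_2-\kappa\}$ until time $t$.

The only critical point in this half-plane is $z_2$. By Lemma 4.1(b), for any $\rho>0$ the process visits $\mathbf B(z_2,\rho)$ within a bounded time before $t$. Lemma 4.1(a) then shows that $V(Y_t)\to\nu$ in probability, and hence $Y_t\to z_2$ in probability. ∎

## References

[AKT] A. Aleksian, A. Kurtzmann, J. Tugaut. Exit-problem for a class of non-Markov processes with path dependency. arXiv:2306.08706.

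[BC] S. Boyd, L. Chua. Fading memory and the problem of approximating nonlinear operators with Volterra series. *IEEE Trans. Circuits Syst.* 32 (1985).

[BP1] P. Bras, G. Pagès. Convergence of Langevin-Simulated Annealing algorithms with multiplicative noise. arXiv:2109.11669.

[BP2] P. Bras, G. Pagès. Convergence of Langevin-Simulated Annealing algorithms with multiplicative noise II: Total Variation. arXiv:2205.15039.

[BP3] P. Bras, G. Pagès. Langevin algorithms for Markovian Neural Networks and Deep Stochastic control. arXiv:2212.12018.

[CHS] T.-S. Chiang, C.-R. Hwang, S.-J. Sheu. Diffusion for global optimization in $\mathbb R^n$. *SIAM J. Control Optim.* 25 (1987).

[CK] D. P. Connors, P. R. Kumar. Balance of recurrence order in time-inhomogeneous Markov chains with application to simulated annealing. *Probab. Engrg. Inform. Sci.* 2 (1988).

[FFR] A. Fathi, A. Figalli, L. Rifford. On the Hausdorff dimension of the Mather quotient. *Comm. Pure Appl. Math.* 62 (2009).

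[FT] N. Fournier, C. Tardif. On the simulated annealing in $\mathbb R^d$. *J. Funct. Anal.* 281 (2021).

[FW] M. Freidlin, A. Wentzell. *Random Perturbations of Dynamical Systems*, 3rd ed. Springer, 2012.

[GM] S. Gelfand, S. Mitter. Recursive stochastic algorithms for global optimization in $\mathbb R^d$. *SIAM J. Control Optim.* 29 (1991).

[H] B. Hajek. Cooling schedules for optimal annealing. *Math. Oper. Res.* 13 (1988).

[HKS] R. Holley, S. Kusuoka, D. Stroock. Asymptotics of the spectral gap with applications to the theory of simulated annealing. *J. Funct. Anal.* 83 (1989).

[HS] C.-R. Hwang, S.-J. Sheu. Large-time behavior of perturbed diffusion Markov processes with applications to the second eigenvalue problem for Fokker-Planck operators and simulated annealing. *Acta Appl. Math.* 19 (1990).

[KB] D. Kingma, J. Ba. Adam: A method for stochastic optimization. ICLR, 2015.

[Kr] N. V. Krylov. *Controlled Diffusion Processes*. Springer, 1980.

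[LCCC] C. Li, C. Chen, D. Carlson, L. Carin. Preconditioned stochastic gradient Langevin dynamics for deep neural networks. AAAI, 2016.

[M] L. Miclo. Recuit simulé sur $\mathbb R^n$. Étude de l'évolution de l'énergie libre. *Ann. Inst. H. Poincaré Probab. Statist.* 28 (1992).

[RKK] S. Reddi, S. Kale, S. Kumar. On the convergence of Adam and beyond. ICLR, 2018.

[RN] T. Rensmeyer, O. Niggemann. On the convergence of locally adaptive and scalable diffusion-based sampling methods for deep Bayesian neural network posteriors. arXiv:2403.08609.

[S] K. Suzuki. Adam-like algorithm with smooth clipping attains global minima: analysis based on ergodicity of functional SDEs. arXiv:2312.02182.

[TZ] W. Tang, X. Y. Zhou. Simulated annealing from continuum to discretization: a convergence analysis via the Eyring–Kramers law. arXiv:2102.02339.

[WZ] Y. Wang, L. Zhu. Non-convex optimization in singular loss landscapes: selection of minimizers and simulated annealing. arXiv:2612.04186.

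[YC] Y. Yomdin, G. Comte. *Tame Geometry with Application in Smooth Analysis*. Lecture Notes in Math. 1834, Springer, 2004.
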